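\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\mad}{mad}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{clm}{Claim}[section]
\newtheorem{example}{Example}
\newcommand\exampleEnd{\hfill\hbox{$\diamondsuit$}}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\ }{\hfill$\diamondsuit$\par\smallskip}

\title{The Largest Cliques in Squares of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(D)$ be the maximum of $\omega(G^2)$ over all graphs $G$ with $\mad(G)<4$
and $\Delta(G)\le D$. Cranston and Yu proved that $g(D)\le\frac52D+532$. We
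determine $g(D)$ for every $D\ge125$: it equals $\frac52D+1$ when
$D\equiv4\pmod 6$, and $\lceil\frac52D\rceil$ otherwise. This gives a negative
answer to a coloring question of Hocquard, Kim, and Pierron. The same proof
extends the sharp bound of Kim and Lian for 2-degenerate graphs from
$D\ge3{,}292{,}872$ to $D\ge125$, and shows that $g(D)\le\frac52D+19$ for all $D$.
We also prove, as Cranston and Yu conjectured, that for every $k$ the
corresponding problems for $k$-degenerate graphs and for graphs with
$\mad(G)<2k$ have the same leading coefficient. For $k=3$ this coefficient is
$\frac{14}3$.
\end{abstract}

\section{Introduction}

Two vertices of a graph $G$ are adjacent in its \emph{square} $G^2$ when their
distance in $G$ is 1 or 2. We write $\mad(G)$ for the largest average degree of a
subgraph of $G$, and we call $G$ \emph{$k$-degenerate} if it can be reduced to
nothing by repeatedly deleting a vertex of degree at most $k$. Among graphs with
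$\Delta(G)\le D$, let $f_k(D)$ be the largest value of the clique number
$\omega(G^2)$ when $G$ is $k$-degenerate, and let $g_k(D)$ be its largest value
when $\mad(G)<2k$. Clearly $f_k(D)\le g_k(D)$. We abbreviate $f_2$ and $g_2$ to
$f$ and $g$. Our main result determines these two functions for all but finitely
many $D$, and our second result covers every $D$.

\begin{thm}\label{exact}
If $D\ge125$, then $f(D)=\lfloor\frac52D\rfloor$ and
\[
g(D)=\begin{cases}\frac52D+1&\text{if }D\equiv4\pmod6,\\[2pt]
\lceil\frac52D\rceil&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{thm}\label{uniform}
Every positive integer $D$ satisfies $f(D)\le g(D)\le\frac52D+19$.
\end{thm}

For larger $k$ we prove the following.

\begin{thm}\label{general}
For each $k\ge2$, the ratios $f_k(D)/D$ and $g_k(D)/D$ tend to a common limit
$\gamma_k$ as $D\to\infty$. Moreover:
\begin{enumerate}
\item[(a)] $g_k(D)\le\gamma_kD+O_k(\sqrt D)$, and if $\gamma_k>2k-2$, then
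$g_k(D)\le\gamma_kD+O_k(1)$;
\item[(b)] $\gamma_k\le2k-1-\frac{k-1}{2k+1}$;
\item[(c)] $\gamma_k\ge q$ for each prime power $q$ with $k\le q\le2k-2$, and
$\gamma_k\ge2k-2+\frac1{2k}$ if $2k-1$ is a prime power;
\item[(d)] $\gamma_3=\frac{14}3$.
\end{enumerate}
\end{thm}

Interest in $\omega(G^2)$ comes mainly from coloring, where the best known lower
bounds on $\chi(G^2)$ are often given by cliques; see the survey~\cite{survey}.
Planar graphs are the standard example. For these, Cranston~\cite{planar} proved
that $\omega(G^2)\le\lfloor\frac32\Delta\rfloor+1$ when $\Delta\ge36$, and a
recent preprint of Lu and Wang~\cite{LW} obtains the same bound on $\chi(G^2)$,
conjectured by Wegner, when $\Delta$ is large.

For graphs with $\mad(G)<4$, Charpentier conjectured that
$\chi(G^2)\le2\Delta$ when $\Delta$ is large, and Kim and Park~\cite{KP}
disproved this. Hocquard, Kim, and Pierron~\cite{HKP} then proved the following
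upper bound.

\begin{thmA}[\cite{HKP}]
If $D\ge8$, $\Delta(G)\le D$, and $\mad(G)<4$, then $G^2$ is $3D$-degenerate.
Hence $g(D)\le3D+1$.
\end{thmA}

They also gave a construction, based on $K_5$, which shows that
$f(D)\ge\lfloor\frac52D\rfloor$ for $D\ge8$; see~\cite[Section~2]{KL} for all
residues of $D$. And they asked whether $\chi(G^2)\le\frac52\Delta$, once $\Delta$
is large, (i) for all 2-degenerate graphs and (ii) for all graphs with
$\mad(G)<4$. Cranston and Yu~\cite{CY} studied the clique versions of these
questions. They proved that $f(D)\le\frac52D+72$, with 60 in place of 72 when
$D\ge1729$, and that $g(D)\le\frac52D+532$. Kim and Lian~\cite{KL} later showed
that $f(D)\le\frac52D$ when $D\ge3{,}292{,}872$. As far as we know, the bound on
$g(D)$ has not been improved until now.

Theorem~\ref{exact} shows that the result of Kim and Lian does not extend to
graphs with $\mad(G)<4$. In particular, the answer to (ii) is no. Cranston and Yu
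asked when $f(D)=g(D)$. For $D\ge125$, this happens exactly when $D\equiv0$ or
$2\pmod6$.

Cranston and Yu also defined $\alpha_k$ to be the least $\alpha$ with
$f_k(D)\le\alpha D+O_k(1)$, defined $\beta_k$ likewise from $g_k$, and conjectured
that $\alpha_k=\beta_k$ for all $k\ge2$. Theorem~\ref{general} proves this, since
both numbers equal $\gamma_k$.\footnote{We read ``least'' as an infimum. By
Theorem~\ref{general}(a), both infima are attained whenever $\gamma_k>2k-2$. We do
not know whether they are attained for every $k$.} The previous upper bound was
$\beta_k\le2k-1$; see~\cite{HKP,KYY}. Cranston and Yu expected that
$\alpha_k<2k-1$, which (b) confirms. They also suspected that
$2k-1-\alpha_k\to\infty$, but by (c) this difference is less than 1 for infinitely
many $k$. Finally, they asked for the limit of $(2k-1)/\alpha_k$. By (b), (c), and
the Prime Number Theorem, it is 1.

We now give the two constructions needed for Theorem~\ref{exact}. Both modify an
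example in~\cite{CY}, based on $K_6$, whose clique has size $\frac52D-5$. In each
we build a graph $G_0$ and a set $S\subseteq V(G_0)$. Then, as in~\cite{HKP}, we
\emph{complete} $G_0$: every two vertices of $S$ at distance more than 2 in $G_0$
get a new common neighbor of degree 2. This makes $S$ a clique in the square. A
minimal subgraph with average degree at least 4 has minimum degree at least 3, so
adding vertices of degree 2 preserves the property $\mad<4$.

\begin{example}\label{ex-even}
If $D\equiv4\pmod6$ and $D\ge10$, then $g(D)\ge\frac52D+1$.
\smallskip

Write $D=6j-2$. Take $K_{4,4}$ with parts $\{1,2,3,x\}$ and $\{4,5,6,y\}$, and
delete the edge $xy$. The result has 8 vertices and 15 edges, and its $\mad$ is
less than 4. For each pair $p\subseteq\{1,\ldots,6\}$, add vertices of \emph{type}
$p$, which have neighborhood $p$. Add $j-2$ of these if $p$ lies within one part,
and $j$ otherwise. This is $G_0$. Let $S:=V(G_0)$, so
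$|S|=8+6(j-2)+9j=\frac52D+1$.

Up to symmetry, we have four degrees to check after completion. Vertex 1 has
degree $5j$ in $G_0$ and is far only from the vertices of type $23$, so its final
degree is $5j+(j-2)=D$. Vertex $x$ is far from $y$ and from the types $12,13,23$,
so its final degree is $3+1+3(j-2)<D$. A vertex of type $12$ is far from $3$, from
$x$, and from the types within $\{3,4,5,6\}$, so its final degree is
$2+2+3j+3(j-2)=D$. A vertex of type $14$ is far only from the types within
$\{2,3,5,6\}$, so its final degree is $2+4j+2(j-2)=D$. \exampleEnd
\end{example}

\begin{example}\label{ex-odd}
If $D$ is odd and $D\ge23$, then $g(D)\ge\lceil\frac52D\rceil$.
\smallskip

Let $m:=(5D+1)/2$ and $T:=\{1,\ldots,6\}$. We use three families, each of 11
distinct triples in $T$. Let $\mathcal F_1$ consist of $123$, $456$, and the nine
triples with exactly two elements in $\{1,2,3\}$. Let
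\[
\mathcal F_2:=\{123,124,345,136,146,156,236,246,256,356,456\},
\]
and let $\mathcal F_0$ consist of the complements of the triples in
$\mathcal F_2$. The degree sequences of $\mathcal F_0,\mathcal F_1,\mathcal F_2$
are $(6,6,6,6,6,3)$, $(7,7,7,4,4,4)$, and $(5,5,5,5,5,8)$. Choose the family
$\mathcal F_i$ with $i\equiv-m\pmod3$. Let $\tau_u$ count its triples that contain
$u$, and let $\tau_{uv}$ count those that contain both $u$ and $v$. Put
\[
n_{uv}:=D-2-\tfrac13(m-\tau_u-\tau_v)-\tau_{uv}.
\]
This is an integer, since $\tau_u\equiv\tau_v\equiv-m\pmod 3$. It is positive,
since $\tau_{uv}\le\min\{\tau_u,\tau_v,4\}$ gives
$n_{uv}\ge\frac16(D-13)-\frac43$.

Form $G_0$ from the independent set $T$ by adding one vertex with neighborhood $A$
for each $A\in\mathcal F_i$, and $n_{uv}$ vertices with neighborhood $\{u,v\}$ for
each pair $uv$. Let $S$ be the set of added vertices. If a subgraph of $G_0$ has
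minimum degree at least 3, then it consists of $j\ge3$ vertices of $T$ and $s$
vertices for triples among them, and it has $3s$ edges. For $j=3,4,5,6$ we have
$s\le1,4,8,11$, respectively. So $3s<2(j+s)$, and hence $\mad(G_0)<4$.

Using $\sum_u\tau_u=33$ and $\sum_{v\ne u}\tau_{uv}=2\tau_u$, we find that each
$u\in T$ has degree
\[
d(u)=\tau_u+\sum_{v\ne u}n_{uv}=\tfrac13(m+\tau_u)\le\tfrac13(m+8)\le D.
\]
These degrees sum to $2m+11$, so $|S|=m$. For each pair $uv$, the number of
vertices of $S$ adjacent to neither $u$ nor $v$ is
$m-d(u)-d(v)+n_{uv}+\tau_{uv}=D-2$. As every $n_{uv}$ is positive, for each triple
at most $D-3$ vertices of $S$ have no neighbor in it. So the completed graph has
maximum degree $D$. \exampleEnd
\end{example}

\subsection{Overview of Proofs}

As in~\cite{CY}, we look for a few vertices, called \emph{hubs}, such that the
vertices of a big clique behave like the edges of a multigraph on the hubs. The
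next definition is a variant of the notion ``nice'' from~\cite{CY}. Throughout,
$e(U)$ denotes the number of edges induced by $U$, and $x^+:=\max\{x,0\}$.

\begin{defn}
Let $X$ and $T$ be disjoint vertex sets. We call $X$ \emph{$k$-clean} with respect
to $T$ if $X$ is independent, each vertex of $X$ has exactly $k$ neighbors in $T$,
and each vertex outside $T$ has at most $k$ neighbors in $X$.
\end{defn}

In Section~\ref{clean-sec} we show how to extract a clean set, and we describe the
multigraphs that arise when $k=2$. In Section~\ref{four-sec} we prove
Theorems~\ref{exact} and~\ref{uniform}. There we choose the hubs greedily, which
takes the place of the token passing in~\cite{CY}. For Theorem~\ref{exact} we then
reduce to six hubs and sum an inequality over their 15 pairs. Such a sum appears
in~\cite{CY}, and Kim and Lian~\cite{KL} also reduce to six hubs. What makes our
count exact is that every irregularity of the clique is charged to a single
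inequality, Claim~\ref{budget}. With six hubs, this inequality allows 11 spare
edges when $\mad(G)<4$, but only 9 when $G$ is 2-degenerate. That accounts for the
difference between $f$ and $g$.

We prove Theorem~\ref{general} in Section~\ref{k-sec}. Both Sections~\ref{four-sec}
and~\ref{k-sec} use the following result, which Kierstead, Yang, and
Yi~\cite{KYY} applied earlier to squares.

\begin{thmB}[Hakimi~\cite{Hakimi}]
If $k$ is a positive integer and $\mad(G)\le2k$, then $G$ has an orientation in
which every outdegree is at most $k$.
\end{thmB}

\section{Big Cliques that are Clean}\label{clean-sec}

Our first lemma says that cleaning a set costs little when there are few hubs.

\begin{lem}\label{cleaning}
Let $\mad(G)<2k$. Let $Y$ and $T$ be disjoint vertex sets, with $T\ne\emptyset$,
such that each vertex of $Y$ has at least $k$ neighbors in $T$. Then some
$X\subseteq Y$ is $k$-clean with respect to $T$ and has
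$|Y\setminus X|\le k|T|-1-e(T)$.
\end{lem}

\begin{proof}
For $X\subseteq Y$, let
\[
\phi(X):=e(X)+\sum_{v\in X}\bigl(|N(v)\cap T|-k\bigr)
+\sum_{w\notin X\cup T}\bigl(|N(w)\cap X|-k\bigr)^+.
\]
So $X$ is $k$-clean exactly when $\phi(X)=0$. Let $U$ consist of $Y\cup T$ and all
vertices with more than $k$ neighbors in $Y$. Then
$-1\ge e(U)-k|U|\ge\phi(Y)+e(T)-k|T|$. Thus it suffices to show that whenever
$\phi(X)>0$, we can decrease $\phi$ by removing one vertex from $X$.

Choose $v\in X$ that has a neighbor in $X$, or has more than $k$ neighbors in $T$,
or is adjacent to some $w\notin X\cup T$ with more than $k$ neighbors in $X$. Let
$j:=|N(v)\cap X|$. Removing $v$ lowers $e(X)$ by $j$, creates one new term
$(j-k)^+$, and increases no other term. If $j>0$, then $(j-k)^+<j$. If $j=0$, then
one of the two sums decreases, by our choice of $v$.
\end{proof}

Part (c) of the next lemma is due to Cranston and Yu~\cite{CY}, and
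inequality~\eqref{mB} is from Kim and Lian~\cite{KL}. We need parts (a) and (b),
which also apply to multigraphs well below the extremal size. We write $\mu(uv)$
for the number of edges joining $u$ and $v$.

\begin{lem}\label{multi}
Let $H$ be a loopless multigraph with $n$ edges, $h$ vertices, minimum degree
$\delta\ge1$, and maximum degree at most $D$. Suppose that each edge is disjoint
from at most $D-2$ edges.
\begin{enumerate}
\item[(a)] If $n\ge\frac94D$, then $h\le6$.
\item[(b)] If $n\ge\frac{12}5D$ and $h=6$, then $\delta\ge n-\frac53(D-2)$.
\item[(c)] $n\le\frac52D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda:=n-D+2$. Each edge $uv$ satisfies $d(u)+d(v)-\mu(uv)\ge\lambda$. Fix
$u$ of degree $\delta$, and let $r$ be its number of distinct neighbors. Summing
over these neighbors shows that their degrees total at least
$r(\lambda-\delta)+\delta$. This total is at most $rD$, so
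\begin{equation}\label{mB}
(r-1)\delta\ge r(\lambda-D).
\end{equation}
Adding the degrees of the other $h-r$ vertices, each at least $\delta$, gives
\begin{equation}\label{mA}
2n\ge r\lambda+(h+1-2r)\delta.
\end{equation}
Also $\delta\le2n/h$. In both (a) and (b) we have $\lambda>D$, so $r\ge2$
by~\eqref{mB}.

(a) Suppose that $h\ge7$, and note that $\lambda-D>\frac14D$. If $r=2$, then
$\delta>\frac12D$ by~\eqref{mB}, and~\eqref{mA} gives the contradiction
$2n>2(n-D)+2D$. If $r=3$, then $\delta>\frac38D$, so $2n>3(n-D)+\frac34D$; that
is, $n<\frac94D$. Hence $4\le r\le h-1$. The right side of~\eqref{mA} is linear in
$r$, so~\eqref{mA} remains true with $r$ replaced by at least one of $4$ and
$h-1$. In the first case $2n\ge4\lambda$, so $n<2D$. In the second case
$2n\ge(h-1)\lambda-(h-3)\frac{2n}h$. So
$\lambda\le\frac{4h-6}{h(h-1)}n\le\frac{11}{21}n$, and $n<\frac{21}{10}D$. Both
cases contradict $n\ge\frac94D$.

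(b) Now $\lambda-D>\frac25D$. If $r=2$, then $\delta>\frac45D$, and~\eqref{mA}
gives the contradiction $2n>2(n-D)+\frac{12}5D$. If $r=3$, then $\delta>\frac35D$,
so $2n>3(n-D)+\frac35D$. If $r=4$, then $2n\ge4\lambda-\delta>4(n-D)-\frac13n$.
Each of the last two inequalities says that $n<\frac{12}5D$. Hence $r=5$,
and~\eqref{mA} gives $3\delta\ge5\lambda-2n=3n-5(D-2)$.

(c) If $n>\frac52D$, then $h\ge6$, so $h=6$ by (a). Now (b) gives
$\frac13n\ge n-\frac53(D-2)$, and so $n\le\frac52(D-2)$, a contradiction.
\end{proof}

\section{Largest Cliques in Squares when Mad is less than 4}\label{four-sec}

Fix $D\ge8$, a graph $G$ with $\mad(G)<4$ and $\Delta(G)\le D$, and a clique $S$ in
$G^2$ with $m:=|S|>\frac52D$. Write
\[
m=\tfrac52D+c\qquad\text{and}\qquad\Lambda:=m-2D=\tfrac12D+c.
\]
Note that $2m=10\Lambda-8c$, and that $\Lambda\le D+1$ by Theorem~A.

\begin{defn}
For each vertex $v$, let $s(v):=|N(v)\cap S|$. Given a set $T\subseteq V(G)$ of
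\emph{hubs}, let
\[
t:=|T|,\qquad S':=S\setminus T,\qquad W:=V(G)\setminus(S\cup T),\qquad
a(v):=|N(v)\cap T|.
\]
Let $Z:=\{v\in S':a(v)\le1\}$, and let
\[
z:=\sum_{v\in S'}(2-a(v))^+,\qquad y:=\sum_{v\in S'}(a(v)-2)^+,\qquad
C:=e(S')+\sum_{w\in W}(s(w)-2)^+.
\]
We call $T$ \emph{full} if $a(v)\ge2$ for every $v\in S$, including those in
$S\cap T$.
\end{defn}

\begin{clm}\label{budget}
Every set $T$ satisfies $e(T)+y+C\le2t-1+z$. If $G$ is 2-degenerate, then
$e(T)+y+C\le2t-3+z$.
\end{clm}
\begin{clmproof}
Let $U:=S\cup T\cup\{w\in W:s(w)\ge3\}$. Exactly $2|S'|+y-z$ edges join $S'$ to
$T$, so $e(U)-2|U|\ge e(T)+y-z+C-2t$. The left side is at most $-1$, and it is at
most $-3$ when $G$ is 2-degenerate.
\end{clmproof}

\subsection{Proof of Theorem~\ref{uniform}}

A vertex of $S$ with few neighbors in $T$ must reach much of $S$ through vertices
outside $T$. The next claim uses this to find a good new hub.

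\begin{clm}\label{gap}
Every set $T$ has the following properties.
\begin{enumerate}
\item[(a)] If $Z=\emptyset$ and $\Lambda>3t$, then $T$ is full.
\item[(b)] If $Z\ne\emptyset$, then some $w\notin T$ has at least $\Lambda-3t-2$
neighbors in $Z$.
\end{enumerate}
\end{clm}
\begin{clmproof}
Let $L:=\Lambda-t-1$. We may assume that $L>0$, since otherwise both parts are
trivial. Consider any $v\in S$ with $a(v)\le1$. Let $M(v)$ be the set of vertices
in $S'\setminus\{v\}$ that have no common neighbor with $v$ in $T$. Then
$|M(v)|\ge m-t-1-a(v)(D-1)$. So $|M(v)|-(D-a(v))$ is at least $\Lambda-t+1$ if
$a(v)=1$, and at least $\Lambda+D-t-1$ if $a(v)=0$. Since $D\ge\Lambda-1$, in both
cases
\begin{equation}\label{need}
|M(v)|-(D-a(v))\ge(2-a(v))L.
\end{equation}

Assign each $u\in M(v)$ to one of the at most $D-a(v)$ vertices in
$N(v)\setminus T$. If $u\in N(v)$, then assign $u$ to itself; otherwise assign it
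to a common neighbor of $u$ and $v$. A vertex $w\in W$ is assigned at most
$1+(s(w)-2)^+$ vertices. A vertex $w\in S'$ is assigned at most itself and some
vertices $u\notin N(v)$ with $wu\in E(G[S'])$. Each edge of $G[S']$ is used in
this way at most once. Thus $|M(v)|\le D-a(v)+C$, and~\eqref{need} gives
\begin{equation}\label{CL}
C\ge L.
\end{equation}
Under the hypotheses of (a), Claim~\ref{budget} gives $C\le2t-1<L$. So no such $v$
exists, which proves (a).

For (b), let $r(w):=|N(w)\cap S'|$ and
$\theta:=\max_{w\notin T}|N(w)\cap Z|$. When $v\in Z$, each $w\in N(v)\cap S'$ is
assigned at most $r(w)$ vertices, because $v$ is one of its neighbors in $S'$.
So~\eqref{need} gives
\[
(2-a(v))L\le\sum_{w\in N(v)\cap W}(s(w)-2)^++\sum_{w\in N(v)\cap S'}(r(w)-1).
\]
Orient $G[S']$ with all outdegrees at most 2, by Theorem~B. Then
$r(w)-1\le d^-(w)+1$ for each $w\in S'$. Summing the inequality above over all
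$v\in Z$ gives
\[
zL\le\theta\sum_{w\in W}(s(w)-2)^++\theta\sum_{w\in S'}d^-(w)
+\sum_{w\in S'}|N(w)\cap Z|\le(\theta+2)C,
\]
since the last two sums are at most $e(S')$ and $2e(S')$, respectively. By
Claim~\ref{budget} we have $z>C-2t$. Together with~\eqref{CL}, this yields
$(\theta+2)C>(C-2t)L\ge C(L-2t)$. Hence $\theta+2>L-2t$. As $\theta$ is an
integer, $\theta\ge\Lambda-3t-2$.
\end{clmproof}

\begin{clm}\label{greedy}
If a positive integer $j$ satisfies $\Lambda>3j$ and
$(j+1)(\Lambda-2-\frac32j)>2m$, then some full set has size at most $j$.
\end{clm}
\begin{clmproof}
Start with $T=\emptyset$, for which $z=2m$. While $Z\ne\emptyset$, add to $T$ the
vertex given by Claim~\ref{gap}(b). This lowers $z$ by at least $\Lambda-3t-2$. If
we made $j+1$ steps, then $z$ would drop by at least
$\sum_{t=0}^j(\Lambda-3t-2)=(j+1)(\Lambda-2-\frac32j)>2m$, which is impossible. So
we stop with $t\le j$ and $Z=\emptyset$. Now $T$ is full by Claim~\ref{gap}(a).
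\end{clmproof}

\begin{clm}\label{toH}
If $T$ is full, then some $X\subseteq S'$ with $|X|\ge m-2t+1$ is 2-clean with
respect to $T$. Let $H$ be the multigraph with one edge $N(v)\cap T$ for each
$v\in X$, and with no isolated vertices. Then $H$ satisfies the hypotheses of
Lemma~\ref{multi}.
\end{clm}
\begin{clmproof}
Each vertex of $S\cap T$ has at least two neighbors in $T$, so
$e(T)\ge|S\cap T|$. Lemma~\ref{cleaning}, applied to $S'$, gives $X$ with
$|X|\ge m-|S\cap T|-(2t-1-e(T))\ge m-2t+1$. Clearly $\Delta(H)\le D$. If
$u,v\in X$ give disjoint edges of $H$, then $u$ and $v$ have a common neighbor
outside $T$, because $X$ is independent. But $v$ has at most $D-2$ neighbors
outside $T$, and each of these has at most one other neighbor in $X$.
\end{clmproof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
If $D\le2$, then $g(D)\le5$. If $3\le D\le7$, then $g(D)\le g(8)\le25$ by
Theorem~A. So let $D\ge8$, and suppose that $c\ge\frac{39}2$. From
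$\Lambda\le D+1$ we get $D\ge37$, and so $\Lambda\ge38$. Also
$10(\Lambda-\frac{31}2)>10\Lambda-8c=2m$. Thus Claim~\ref{greedy} applies with
$j=9$. Now Claim~\ref{toH} gives a multigraph with at least $m-17>\frac52D$ edges,
contrary to Lemma~\ref{multi}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{exact}}

The lower bounds come from Examples~\ref{ex-even} and~\ref{ex-odd} and from the
known bound $f(D)\ge\lfloor\frac52D\rfloor$. For the upper bounds, we keep the
notation above and assume that $D\ge125$. Since $c\ge\frac12$, we have
$\Lambda\ge63$. We must show that $G$ is not 2-degenerate, that $c\le1$, and that
$c=1$ only if $D\equiv4\pmod6$.

We have $7\Lambda+8c\ge445$, so $17(\Lambda-26)>10\Lambda-8c=2m$. Thus
Claim~\ref{greedy} applies with $j=16$. From now on, let $T$ be a smallest full
set, and let $X$ and $H$ be as in Claim~\ref{toH}.

\begin{clm}\label{six}
We have $t=6$, $V(H)=T$, and $\delta(H)\ge m-11-\frac53(D-2)$.
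\end{clm}
\begin{clmproof}
Since $t\le16$, we have $|X|\ge m-31\ge\frac94D$. So $T^*:=V(H)$ has at most 6
vertices, by Lemma~\ref{multi}(a). Let $Z^*$ be the set $Z$ defined with $T^*$ in
place of $T$. Then $Z^*\subseteq S\setminus X$, so $|Z^*|\le31$. If $Z^*$ were
nonempty, then Claim~\ref{gap}(b) would give $|Z^*|\ge\Lambda-20\ge43$. Hence
$Z^*=\emptyset$, and $T^*$ is full by Claim~\ref{gap}(a). By minimality, $T^*=T$.
As $T$ is full, $tD\ge2m>5D$, so $t=6$. Now $|X|\ge m-11\ge\frac{12}5D$, and
Lemma~\ref{multi}(b) gives the bound on $\delta(H)$.
\end{clmproof}

Claim~\ref{budget} now reads
\begin{equation}\label{eleven}
e(T)+y+C\le11,
\end{equation}
with 9 in place of 11 if $G$ is 2-degenerate. For $v\in S$, let
$A(v):=N[v]\cap T$. For each of the 15 pairs $p\subseteq T$, let
\[
b_p:=|\{v\in S:A(v)\cap p=\emptyset\}|.
\]
We next show that these numbers can exceed $D-2$ only at the expense of $C$.

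\begin{clm}\label{excess}
We have $\sum_p(b_p-D+2)^+\le\frac{14}5C$.
\end{clm}
\begin{clmproof}
Suppose that $b_p\ge D-1$. At least $2\delta(H)-\mu(p)$ vertices of $S$ have a
neighbor in $p$, so $b_p\le m-2\delta(H)+\mu(p)$. By Claim~\ref{six},
\[
\mu(p)\ge D-1-m+2\delta(H)\ge m-\tfrac73D-\tfrac{49}3
\ge\tfrac16D+\tfrac12-\tfrac{49}3\ge5.
\]
So at least five vertices $v\in X$ have $N(v)\cap T=p$. Fix one of them. Each
vertex counted by $b_p$ lies in $N[w]\setminus\{v\}$ for some $w\in N(v)\setminus
T$, and there are at most $D-2$ choices for $w$. The set $N[w]\setminus\{v\}$
contains $s(w)-1$ vertices of $S$ if $w\in W$, and $s(w)$ of them if $w\in S'$.
Hence $b_p-D+2\le x(v)$, where
\[
x(v):=\sum_{w\in N(v)\cap W}(s(w)-2)^++\sum_{w\in N(v)\cap S'}(s(w)-1).
\]
It follows that
\[
5\sum_p(b_p-D+2)^+\le\sum_{v\in S'}x(v)\le\sum_{w\in W}s(w)(s(w)-2)^+
+\sum_{ww'\in E(G[S'])}\bigl(s(w)+s(w')-2\bigr).
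\]
By~\eqref{eleven}, each $w\in W$ has $s(w)\le C+2\le13$. For an edge $ww'$ of
$G[S']$, its ends have at most $e(S')+1$ neighbors in $S'$ and at most $4+y$
neighbors in $T$, counted with multiplicity. So
$s(w)+s(w')-2\le e(S')+y+3\le14$. Thus the right side above is at most $14C$.
\end{clmproof}

\begin{clm}\label{count}
We have $c\le1$, and $G$ is not 2-degenerate.
\end{clm}
\begin{clmproof}
A vertex $v\in S$ is counted by $\binom{6-|A(v)|}2$ of the numbers $b_p$. Write
this quantity as $6-\psi(v)$. So $\psi(v)=0,3,5,6,6$ when $|A(v)|=2,3,4,5,6$,
respectively. If $v\in S'$, then $|A(v)|=a(v)$. So $\psi(v)\le3(a(v)-2)$, with
equality only if $a(v)\le3$. If $v\in S\cap T$, then $|A(v)|=a(v)+1$. So
$\psi(v)\le\frac32a(v)+\frac12$, with equality only if $a(v)=3$. Therefore
$\sum_{v\in S}\psi(v)\le3y+3e(T)+\frac12|S\cap T|$. By Claim~\ref{excess},
\begin{equation}\label{key}
6m=\sum_pb_p+\sum_{v\in S}\psi(v)\le
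15(D-2)+3\bigl(e(T)+y+C\bigr)+\tfrac12|S\cap T|-\tfrac15C.
\end{equation}
By~\eqref{eleven}, the right side is at most $15D-30+33+3=15D+6$, so $c\le1$. If
$G$ is 2-degenerate, then it is at most $15D-30+27+3=15D$, contrary to
$m>\frac52D$.
\end{clmproof}

\begin{clm}\label{mod}
If $c=1$, then $D\equiv4\pmod6$.
\end{clm}
\begin{clmproof}
If $c=1$, then $D$ is even, and equality holds in every estimate used in the proof
of Claim~\ref{count}. So $C=0$, $T\subseteq S$, and $G[T]$ is 3-regular. Thus
$e(T)=9$ and $y=2$. Further, exactly two vertices $v_1,v_2$ of $S'$ have three
neighbors in $T$, and all others have two. Finally, Claim~\ref{excess} gives
$b_p\le D-2$ for every $p$, so equality forces $b_p=D-2$ for every $p$.

Fix $u\in T$, and let $\epsilon_u\in\{0,1,2\}$ be the number of $v_1,v_2$ that are
not adjacent to $u$. Summing over the five pairs that contain $u$ gives
\[
5(D-2)=\sum_{p\ni u}b_p=\sum_{v\in S:\,u\notin A(v)}(5-|A(v)|)
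\equiv2+2\epsilon_u\pmod3.
\]
Here each of the two hubs outside $N[u]$ contributes 1, each $v_i$ outside $N(u)$
contributes 2, and every other term is 3. So $\epsilon_u$ does not depend on $u$.
As $\sum_u\epsilon_u=6$, we get $\epsilon_u=1$. Hence $5(D-2)\equiv4\pmod3$; that
is, $D\equiv1\pmod3$.
\end{clmproof}

Claims~\ref{count} and~\ref{mod} complete the proof of Theorem~\ref{exact}.\qed

\section{Largest Cliques in Squares when Mad is less than
\texorpdfstring{$2k$}{2k}}\label{k-sec}

In this section we prove Theorem~\ref{general}. Fix $k\ge2$; implicit constants
may depend on $k$. We compare both $f_k$ and $g_k$ with one problem on set
systems. (The use of hypergraphs for lower bounds with larger $k$ was suggested
in~\cite{HKP}.)

\begin{defn}
A \emph{$(k,D)$-scheme} is a finite set $X$ of points with two lists of subsets,
called \emph{hubs} and \emph{links}. Each hub has size at most $D$, each link has
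size at most $k$, and each point lies in at most $k$ hubs and at most $D$ links. A
pair of points is \emph{covered} if it lies in a hub or a link. The scheme is
\emph{complete} if every pair is covered. Let $\gamma_k$ be the supremum of
$|X|/D$ over all positive integers $D$ and all complete $(k,D)$-schemes.
\end{defn}

A complete scheme has $|X|\le1+k(D-1)+(k-1)D$, so $\gamma_k\le2k-1$. We first show
that this number $\gamma_k$ is the limit in Theorem~\ref{general}.

\begin{clm}\label{blowup}
We have $\liminf_{D\to\infty}f_k(D)/D\ge\gamma_k$.
\end{clm}
\begin{clmproof}
Take a complete $(k,D_0)$-scheme on $X$. By adding singleton hubs, we may assume
that every point lies in a hub. Let $L\equiv1\pmod{k!}$. We define a scheme on
$X\times\mathbb Z_L$. Replace each hub $B$ by $B\times\mathbb Z_L$. Replace each
link $\{x_1,\ldots,x_j\}$ by the $L^2$ links $\{(x_i,a+ib):1\le i\le j\}$, where
$a,b\in\mathbb Z_L$. Each point $(x_i,a')$ lies in $L$ of these. Since
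$1,\ldots,k-1$ are invertible modulo $L$, the result is a complete
$(k,LD_0)$-scheme.

The incidence graph of this scheme has maximum degree at most $LD_0+k$, and the
points form a clique in its square. It is $k$-degenerate, since we can delete the
links, then the points, then the hubs. So $f_k(D)\ge L|X|$ whenever
$D\ge LD_0+k$. Taking $L$ as large as possible gives
$\liminf f_k(D)/D\ge|X|/D_0$.
\end{clmproof}

\begin{clm}\label{repair}
If a $(k,D)$-scheme on $X$ has at most $P$ uncovered pairs, then
$|X|\le\gamma_k(D+\sqrt P)+2\sqrt P$.
\end{clm}
\begin{clmproof}
Delete the points that lie in more than $\sqrt P$ uncovered pairs. There are at
most $2\sqrt P$ of these. Making each remaining uncovered pair a link gives a
complete $(k,D+\lfloor\sqrt P\rfloor)$-scheme.
\end{clmproof}

\begin{clm}\label{upper}
We have $g_k(D)\le\gamma_kD+O(\sqrt D)$. If $\gamma_k>2k-2$, then
$g_k(D)\le\gamma_kD+O(1)$.
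\end{clm}
\begin{clmproof}
Let $\mad(G)<2k$ and $\Delta(G)\le D$, and let $S$ be a clique in $G^2$. Orient $G$
as in Theorem~B. For each vertex $w$, take $N^-(w)\cap S$ as a hub and
$N^+(w)\cap S$ as a link. This is a $(k,D)$-scheme on $S$. Each uncovered pair is
joined by a directed path of length 1 or 2, so there are at most $(k+k^2)|S|$
uncovered pairs. (This count is a static form of the token passing in~\cite{CY}.)
By Claim~\ref{repair}, $|S|\le\gamma_kD+O(\sqrt{|S|})$. Hence $|S|=O(D)$, and the
first statement follows.

Now let $\varepsilon:=\frac12(\gamma_k-2k+2)$, and suppose that $\varepsilon>0$. We
may assume that $D$ is large and $|S|>\gamma_kD$. Let
$T:=\{w:|N^-(w)\cap S|\ge\varepsilon D\}$. Then
$|T|\le k|S|/(\varepsilon D)=O(1)$. If $v\in S$ has fewer than $k$ outneighbors in
$T$, then $v$ lies in at most $(k-1)D+\varepsilon D+(k-1)D$ covered pairs. So it
lies in at least $\varepsilon D-1$ uncovered pairs, and only $O(1)$ such $v$ exist.
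Remove these vertices and $T$ from $S$, and apply Lemma~\ref{cleaning}. We get a
$k$-clean set $X\subseteq S$ with $|X|\ge|S|-O(1)$. The sets $N(w)\cap X$, taken as
hubs for $w\in T$ and as links for $w\notin T$, form a complete $(k,D)$-scheme. So
$|X|\le\gamma_kD$.
\end{clmproof}

Since $f_k\le g_k$, Claims~\ref{blowup} and~\ref{upper} prove the first statement
of Theorem~\ref{general} and part (a). It remains to estimate $\gamma_k$.

\begin{clm}\label{second-moment}
We have $\gamma_k\le2k-1-\frac{k-1}{2k+1}$ and $\gamma_3\le\frac{14}3$.
\end{clm}
\begin{clmproof}
By Theorem~\ref{exact}, $\gamma_2=\frac52$, so let $k\ge3$. Consider a complete
$(k,D)$-scheme with $\rho D$ points and $h$ nonempty hubs, and let
$\eta:=2k-1-\rho$. We may assume that $\eta<\frac12$. The links containing a point
$x$ contain at most $(k-1)D$ other points. So the hubs containing $x$ have a union
of size at least $(k-\eta)D$. Hence $x$ lies in exactly $k$ hubs, and each has
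size at least $(1-\eta)D$.

For hubs $B$ and $B'$, let $d_B:=|B|/D$ and $d_{BB'}:=|B\cap B'|/D$. Then
$\sum_Bd_B=k\rho$, so $h\ge k\rho$. Also $\sum d_{BB'}=\binom k2\rho$, where we sum
over unordered pairs of hubs. When we add the sizes of the hubs containing $x$, a
point that lies in $i\ge1$ of them is overcounted $i-1\ge\frac2k\binom i2$ times.
Thus
\[
\sum_{B\ni x}(1-d_B)+\frac2k\sum_{B,B'\ni x}d_{BB'}\le\eta.
\]
Summing over $x$ and dividing by $D$ gives
$\sum_Bd_B(1-d_B)+\frac2k\sum d_{BB'}^2\le\rho\eta$. Using $d_B\ge1-\eta$ and the
Cauchy--Schwarz inequality, we get
\[
\Phi(h):=(1-\eta)(h-k\rho)+\frac{k(k-1)^2\rho^2}{h(h-1)}\le\rho\eta.
\]
For real $h\ge k\rho$ we have $h-1\ge(k-1)\rho$. So the derivative of the second
term has absolute value at most
\[
\frac{2k(k-1)^2\rho^2}{h(h-1)^2}\le\frac2\rho<\frac12<1-\eta.
\]
Thus $\Phi$ is increasing on this range, and $\Phi(k\rho)\le\rho\eta$. This says
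that
\[
\eta\ge\frac{(k-1)^2}{k\rho-1}\ge\frac{(k-1)^2}{k(2k-1)-1}=\frac{k-1}{2k+1}.
\]
Finally, suppose that $k=3$ and $\rho>\frac{14}3$. Then $\eta<\frac13$ and
$h\ge15\ge3\rho$, so $\Phi(15)\le\rho\eta$. This rearranges to
$\frac2{35}\rho^2\le2\eta(1+\eta)$. But the left side exceeds 1 and the right side
is less than $\frac89$.
\end{clmproof}

For the lower bounds, we take the hubs from a finite geometry and obtain the links
from a packing theorem. A \emph{fractional $K_k$-decomposition} of a graph gives
nonnegative weights to its copies of $K_k$ so that the copies through each edge
have total weight 1. The following is a special case of a theorem of Haxell and
R\"odl.

\begin{thmC}[\cite{HR}]
Fix $k\ge2$ and $\varepsilon>0$. If $n$ is sufficiently large, then every
$n$-vertex graph with a fractional $K_k$-decomposition has edge-disjoint copies of
$K_k$ that cover all but at most $\varepsilon n^2$ of its edges.
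\end{thmC}

\begin{clm}\label{fractional}
Let $X$ be a set with a list of hubs, each of size at most an integer $r$, such
that each point lies in exactly $k$ hubs. Let $J$ be the graph on $X$ whose edges
are the pairs that lie in no hub. If $\Delta(J)\le(k-1)r$ and $J$ has a fractional
$K_k$-decomposition, then $\gamma_k\ge|X|/r$.
\end{clm}
\begin{clmproof}
Replace each point by $L$ copies, which belong to the same hubs as it does. The
pairs in no hub now form a blow-up of $J$, with maximum degree at most $(k-1)rL$.
This graph has a fractional $K_k$-decomposition: give each $K_k$ the weight of its
image in $J$, divided by $L^{k-2}$. Take as links the cliques given by Theorem~C.
They are edge-disjoint, so each point lies in at most $rL$ of them. We thus have a
$(k,rL)$-scheme with $o(L^2)$ uncovered pairs, as $L\to\infty$. By
Claim~\ref{repair}, $L|X|\le\gamma_krL+o(L)$.
\end{clmproof}

\begin{clm}\label{geometry}
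Theorem~\ref{general}(c) holds, and $\gamma_3\ge\frac{14}3$.
\end{clm}
\begin{clmproof}
Let $q\ge k$ be a prime power. Let $X$ be the affine plane of order $q$, and take
as hubs the lines in $k$ of its parallel classes. The other lines partition the
edges of $J$ into copies of $K_q$, so $J$ has a fractional $K_k$-decomposition.
Also $J$ is regular of degree $(q+1-k)(q-1)$. If $q\le2k-2$, then
Claim~\ref{fractional} applies with $r=q$ and gives $\gamma_k\ge q$. If $q=2k-1$,
then it applies with $r=2k$ and gives
$\gamma_k\ge(2k-1)^2/(2k)=2k-2+\frac1{2k}$.

Now let $k=3$. Fix a nonzero vector $o\in\mathbb F_2^4$, and let $X$ be the set of
2-dimensional subspaces that do not contain $o$. So $|X|=35-7=28$. Each of the
other 14 nonzero vectors lies in 6 members of $X$, and we take these 6 as a hub.
Each member of $X$ lies in 3 hubs. Two members are adjacent in $J$ when they are
complementary, so $J$ is regular of degree $27-3\cdot5=12$.

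If $\ell\ell'$ is an edge of $J$, then we can choose bases $a,b$ of $\ell$ and
$a',b'$ of $\ell'$ with $o=a+a'$. Hence the invertible linear maps that fix $o$
act transitively on the edges of $J$. Further, $\ell$, $\ell'$, and
$\langle a+b',a'+b\rangle$ form a triangle in $J$. So all edges lie in the same
positive number of triangles, and equal weights give a fractional
$K_3$-decomposition. Claim~\ref{fractional}, with $r=6$, gives
$\gamma_3\ge\frac{28}6$.
\end{clmproof}

Claims~\ref{second-moment} and~\ref{geometry} give parts (b), (c), and (d). This
completes the proof of Theorem~\ref{general}.\qed

\section{Open Questions}

Our results leave $f(D)$ and $g(D)$ undetermined for most $D<125$. Some lower bound
on $D$ is needed in Theorem~\ref{exact}, since examples in~\cite{HKP} show that
$g(3)\ge10$, $g(4)\ge13$, and $g(5)\ge14$. But we have no reason to think that 125
is close to the truth.

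\begin{ques}
What is the least $D_0$ such that the formulas in Theorem~\ref{exact} hold for all
$D\ge D_0$? What is the best possible constant in Theorem~\ref{uniform}?
\end{ques}

Question (i) of Hocquard, Kim, and Pierron, on coloring squares of 2-degenerate
graphs, remains open. In view of Theorem~\ref{exact}, we propose the following in
place of their question (ii).

\begin{ques}
When $D$ is large, is $\chi(G^2)\le g(D)$ for every graph $G$ with $\mad(G)<4$ and
$\Delta(G)\le D$?
\end{ques}

Finally, Theorem~\ref{general} gives
$\frac12\le\liminf_{k\to\infty}(2k-1-\gamma_k)\le1$. For general $k$, our lower
bound on $\gamma_k$ depends on the gaps between prime powers.

\begin{ques}
Is $\gamma_k>2k-2$ for every $k\ge2$?
\end{ques}

By Theorem~\ref{general}(a), a positive answer would give
$g_k(D)\le\gamma_kD+O_k(1)$ for every $k$.

\end{document}
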